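\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Op}{\mathcal O}
\newcommand{\M}{\mathbf M}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\bs}{\bar s}
\newcommand{\uth}{\underline\theta}

\begin{document}

\title{Structure functions for small DIS $x$:\\
the sum over all particle numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The small $x$ behavior of structure functions in integrable models has so far
been derived term by term in the form factor expansion. We prove an asymptotic
formula for the complete sum, valid in the mean over $x$, with a power
suppressed remainder. It follows from the form factor equations and a power
bound on the vacuum spectral measure. For the $O(N)$ $\sigma$-model and the
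$SU(N)$ chiral Gross-Neveu model it gives the Balog-Weisz law
$x^{-1}\ln^{-2}x$ and also the next term, $x^{-1}\ln^{-3}x$, exactly in terms
of the two-point function. For the sine-Gordon, sinh-Gordon and $Z(N)$ models
it confirms the known exponents and corrects the coefficient functions. The
attractive sine-Gordon regime is included.
\end{abstract}

\section{Introduction}

In QCD the limit of small Bjorken $x$ at fixed photon virtuality lies outside
perturbation theory. In integrable models in 1+1 dimensions the same limit can
be studied with exact S-matrices \cite{ZZ} and exact form factors
\cite{KW,Sm,BFKZ}.

Balog and Weisz \cite{BW1,BW2} did this for the $O(N)$ $\sigma$-model. They
found the law $x^{-1}\ln^{-2}x$, with the Adler function as coefficient, and
conjectured it for a large class of integrable asymptotically free models.
Babujian, Foerster and Karowski \cite{BFK} obtained a factorized form
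$f(x)g(q^2)$ for the $SU(N)$ chiral Gross-Neveu, sine-Gordon, sinh-Gordon and
$Z(N)$ models as well. The sine-Gordon exponent is compared with HERA data in
\cite{BKS}. These derivations replace each form factor by its kinematic pole,
at a fixed number $r$ of intermediate particles and at fixed relative
rapidities of $r-1$ of them. The integrations and the sum over $r$ are done
afterwards. However, the number of terms grows like $x^{-1/2}$, the integration
region grows too, and the neglected parts are not estimated.

In this article we estimate them. With $Q^2=-q^2$ and $s\approx Q^2/x$, the
complete structure function is
\[
W\approx 2s\int d\rho(\mu^2)\,
\frac{\langle\,|1-T|^2\,\rangle_{\mu,s}}{(\mu^2+Q^2)^2}\,.
\]
Here $\rho$ is the vacuum spectral measure of the probe. The matrix $T$ is the
monodromy matrix for scattering the states of mass $\mu$ off the target at
energy $\sqrt s$. Theorem \ref{main} gives the precise statement and bounds the
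error by a power of $x$, so the formula contains all logarithmic corrections.

The formula has the shape of Gribov's mass dispersion relation \cite{Gr}, the
basis of generalized vector dominance \cite{SS}. Our proof uses a Cauchy
integral in the rapidity of the target, whose residues and boundary values are
all vacuum form factors. Analyticity in a single rapidity has been used to
obtain norm estimates in the algebraic construction of integrable models
\cite{Le,BC}.

For the first group of models, with rational S-matrices, we obtain
\[
W\propto\frac{g_0(Q^2)}{x\ln^2x}+\frac{g_1(Q^2)}{x\ln^3x}+\dots
\]
Both coefficients are explicit integrals of $\rho$. The second term is new, and
it shows that factorization fails at relative order $1/\ln x$.

For the second group, with trigonometric S-matrices, we prove the power laws of
\cite{BFK} for the full sum. The coefficient functions differ from those given
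there. The reason is that the rapidity gap is $\ln(Q^2/(xm\mu))$ and not
$-\ln x$, which matters at leading order when the S-matrix approaches its limit
exponentially.

We assume the form factor equations and the bound (H) of Section \ref{sfac},
which concerns only the two-point series. We do not prove (H) for the individual
models. The convergence of that series is a separate problem, see \cite{Ko} for
the sinh-Gordon case. Our asymptotic statements hold in the $L^1$ mean over
intervals $[x/2,x]$; pointwise convergence is not claimed.

\section{Structure functions}

The particles form finitely many multiplets $V_b$ with masses $m_b\ge m_0>0$,
and they keep their multiplet labels in collisions. The target belongs to $V_a$
and has mass $m$ and unit polarization vector $e$. For a Lorentz scalar operator
$\Op$ we study, in the normalization of \cite{BFK},
\begin{equation}
W(p,q)=\int d^2y\,e^{iqy}\,
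\langle\theta,e|[\Op(y),\Op^\dagger(0)]|\theta,e\rangle .
\end{equation}
Off-diagonal matrix elements follow from the polarization identity. For a
conserved current $J_\mu=\epsilon_{\mu\nu}\partial^\nu\varphi$ we take
$\Op=\varphi$; the structure function of the current is then $Q^2W$.

\subsection{DIS kinematic variables}

Let
\[
Q^2=-q^2>0,\qquad x=\frac{Q^2}{2pq},\qquad
s=(p+q)^2=m^2+Q^2\Big(\frac1x-1\Big).
\]
We put the target at rest, take $q^1>0$ and write $k^\pm=k^0\pm k^1$. The
Nachtmann variable $\xi\in(0,1)$ is defined by $q^-=-m\xi$. The momentum $R=p+q$
of the intermediate state obeys
\begin{equation}\label{xi}
R^-=m(1-\xi),\qquad s=R^+R^-=(1-\xi)(m^2+Q^2/\xi).
\end{equation}
Only the first term of the commutator contributes, and
\begin{equation}\label{Wsum}
W=\sum_r\int_{\uth}\big|\langle0,e|\Op(0)|\uth\rangle\big|^2
(2\pi)^2\delta^{(2)}\Big(p+q-\sum_jp_j\Big).
\end{equation}
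Here $\int_{\uth}=(4\pi)^{-r}\int_{\theta_1>\dots>\theta_r}d^r\theta$ includes
the sum over multiplet labels, and $|\cdot|$ is the Euclidean norm in the
internal indices.

\paragraph{New variables:}
Let $X$ denote a configuration of particles modulo boosts. It has particle
number $n\ge1$, invariant mass $\mu$ and rest frame rapidities $\hat\theta_i$.
If $\Lambda$ is the total rapidity, we define the measure $dX$ by
$\sum_n\int_{\uth}=\int dX\int d\Lambda/4\pi$. Since
$dR^0dR^1=\frac12d\mu^2d\Lambda$,
\begin{equation}\label{WX}
W(s,Q^2)=2\pi\int dX\,\delta(\mu^2-s)\,
\big|\langle0,e|\Op(0)|X\rangle\big|^2 ,
\end{equation}
where $X$ is placed in the frame (\ref{xi}). For $n\ge2$ the distribution of
$\mu^2$ under $dX$ is absolutely continuous. So for large $s$ the right hand
side is defined almost everywhere, with values in $[0,\infty]$.

\paragraph{Small $x$:}
At fixed $Q^2$ we say that $W=U+O(\varepsilon(x))$ \emph{in the mean} if
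\[
\frac1{\bs}\int_{\bs}^{2\bs}|W-U|\,ds=O\big(\varepsilon(Q^2/\bs)\big)
\qquad(\bs\to\infty),
\]
and likewise for $o(\varepsilon(x))$. The letter $C$ denotes constants that may
change from line to line.

\section{Factorization}\label{sfac}

We regard $F(\uth)=\langle0|\Op(0)|\uth\rangle$ as a row vector and put
$F_e=F\otimes e^\dagger$. With the charge conjugation matrix $\mathbf C$, define
\[
G(\zeta)=F(\theta_1,\dots,\theta_r,\zeta-i\pi)\,\mathbf Ce^*,
\qquad|\mathrm{Im}\,\zeta|\le\pi ,
\]
for distinct real $\theta_j$ and $r\ge2$. We use the form factor equations
\cite{KW,Sm,BFKZ} in the following form. The symbol $\sigma$ stands for
statistics phases, which may depend on the particle content, so that anyonic
particles and semi-local operators are allowed.
\begin{itemize}
\item[(i)] $F(\dots\theta_i,\theta_j\dots)
=F(\dots\theta_j,\theta_i\dots)S(\theta_i-\theta_j)$, where $S$ is unitary for
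real arguments.
\item[(ii)] $F(\uth,\eta-2\pi i)=\sigma F(\eta,\uth)$, and the matrix element
in (\ref{Wsum}) is $G(0)$.
\item[(iii)] If particle $r$ belongs to $V_a$, then up to an overall phase
\begin{gather*}
G(\zeta)=\frac{2i}{\theta_r-\zeta}\,
F_e(\theta_1,\dots,\theta_{r-1})(1-T)+O(1)\qquad(\zeta\to\theta_r),\\
T=\sigma S(\theta_1-\theta_r)\cdots S(\theta_{r-1}-\theta_r).
\end{gather*}
\item[(iv)] Apart from the poles given by (i) and (iii), the only singularities
of $G$ in the closed strip are bound state poles at $\zeta=\theta_j+i\alpha$.
Here $\alpha$ runs over a fixed finite subset of $(-\pi,\pi)\setminus\{0\}$, and
the orders of the poles have a fixed bound. For each $\uth$, $G$ grows at most
exponentially in $\mathrm{Re}\,\zeta$. No uniformity of this growth in $r$ or
$\uth$ is required.
\item[(v)] $F$ is invariant under boosts.
\end{itemize}
By (i) and (v), $|F|$ depends only on $X$. We write
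\[
T(X,u)=\sigma S_1(u+\hat\theta_1)\cdots S_n(u+\hat\theta_n)
\]
for the monodromy matrix of $X$ with a particle of $V_a$ at relative rapidity
$u$. We call $\Op$ \emph{neutral} if $F_e(X)(1-T(X,u))\to0$ as $u\to+\infty$,
for every $X$.

Define the measures
\[
\rho_z([0,s])=\int_{\mu^2\le s}dX\,z^n|F(X)|^2 .
\]
Then $\rho=\rho_1$ is the K\"all\'en-Lehmann measure of $\Op$. Our only further
assumption in this section is:
\begin{itemize}
\item[(H)] $\rho_z([0,s])\le Cs^\Delta$ for some $\Delta\ge0$. Here $z=1$ if
there are no bound state poles, and otherwise $z$ is some number larger than
$1$.
\end{itemize}

\begin{remark}
The connected Euclidean two-point function is
$\frac1{2\pi}\int d\rho\,K_0(\mu|y|)$. If it is $O(|y|^{-2\Delta})$ at short
distances, then (H) holds with $z=1$. A singularity given by a power of
$\ln|y|$, as expected for the $O(N)$ spin field and for pseudo-potentials,
allows every $\Delta>0$. A bound $O(\ln|y|)$ makes $\rho$ finite, so that
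$\Delta=0$.

With bound states, suppose in addition that $\rho_{z_0}$ is bounded by some
power $s^{\Delta_0}$ for one $z_0>1$. By H\"older's inequality (H) then holds
with $z=z_0^\tau$ and exponent $(1-\tau)\Delta+\tau\Delta_0$, for every
$\tau\in(0,1)$. The loss in the exponent is therefore arbitrarily small.
\end{remark}

If particle $j$ belongs to $V_a$, write $G(\zeta)=K_j/(\theta_j-\zeta)+O(1)$
near $\theta_j$. Let $X'$ be the configuration without this particle, and let
$u$ be the rapidity of $X'$ relative to it. By (i) and (iii),
\begin{equation}\label{K}
|K_j|=2\,\big|F_e(X')(1-T(X',u))\big|\le4|F(X')| .
\end{equation}
Because $R^-<m$, all such particles have $\theta_j>0$, and at most one has
$\theta_j<\ln2$. We put $P(X)=K_j/\theta_j$ if there is one, and $P(X)=0$
otherwise.

\begin{lemma}\label{pole}
Assume (i)--(v) and (H). For large $\bs$, uniformly in $0<Q^2\le\bs$,
\[
\int_{\bs\le\mu^2\le2\bs}dX\,|G(0)-P(X)|^2\le C\bs^{\,\Delta}.
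\]
If $\Delta=0$ and $\Op$ is neutral, the integral tends to zero as
$\bs\to\infty$.
\end{lemma}

\begin{proof}
See Appendix \ref{apC}.
\end{proof}

\begin{theorem}\label{main}
Assume (i)--(v) and (H), and define
\begin{equation}\label{W0}
\boxed{\;W_0(s,Q^2)=2s\int_{\mu^2\le s/4}dX\,
\frac{\big|F_e(X)(1-T(X,u))\big|^2}{(\mu^2+Q^2)^2}\;}
\end{equation}
where $u>0$ solves $s=m^2+\mu^2+2m\mu\cosh u$. For large $\bs$ the series
(\ref{Wsum}) converges in $L^1([\bs,2\bs])$, and uniformly in $0<Q^2\le\bs$
\begin{equation}\label{hell}
\int_{\bs}^{2\bs}\Big(\sqrt W-\sqrt{W_0}\Big)^2ds\le C\bs^{\,\Delta}.
\end{equation}
If $\Delta=0$ and $\Op$ is neutral, the left hand side tends to zero. If
$W_0=O(x^{-\lambda})$ at fixed $Q^2$, with $\lambda\ge\Delta-1$, then
\begin{equation}\label{mean}
W=W_0+O\big(x^{(1-\Delta-\lambda)/2}\big)\quad\text{in the mean.}
\end{equation}
\end{theorem}

\begin{proof}
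Let $W_P$ be (\ref{WX}) with $G(0)$ replaced by $P$. The triangle inequality in
$L^2$ at fixed $s$ gives
\[
\big(\sqrt W-\sqrt{W_P}\big)^2\le2\pi\int dX\,\delta(\mu^2-s)\,|G(0)-P|^2 ,
\]
and Lemma \ref{pole} bounds the integral of this over $s$. In the same way,
Lemma \ref{kin} of Appendix \ref{apK} gives
\[
\big(\sqrt{W_P}-\sqrt{W_0}\big)^2\le\frac Cs\int_{\mu\le\sqrt s-m}dX\,
|F_e(1-T)|^2\le Cs^{\Delta-1}.
\]
If $\Delta=0$ and $\Op$ is neutral, the last integral tends to zero by dominated
convergence. This proves (\ref{hell}) and its refinement. Since $W_0$ is
bounded on $[\bs,2\bs]$ and the terms of (\ref{Wsum}) are nonnegative, the
series converges in $L^1$. Finally, with $d=|\sqrt W-\sqrt{W_0}|$ we have
$|W-W_0|\le2d\sqrt{W_0}+d^2$, and the Cauchy-Schwarz inequality gives
(\ref{mean}).
\end{proof}

\begin{remark}
The exponent in (\ref{hell}) cannot be lowered in general. For
$\Op={:}\varphi^3{:}$ in the free boson theory, $T=1$ and $W_0=0$, and (H) holds
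for every $\Delta>0$. The three-particle form factor is constant, so
$W\sim\mathrm{const}/s$ and the left hand side of (\ref{hell}) has a nonzero
limit.
\end{remark}

\section{Results for various models}

From now on $Q^2$ is fixed, and (i)--(v) and (H) are assumed. For $\Delta<2$ we
define
\begin{equation}\label{g01}
g_0=2Q^2\!\int\frac{d\rho(\mu^2)}{(\mu^2+Q^2)^2},\qquad
g_1=2Q^2\!\int\frac{d\rho(\mu^2)}{(\mu^2+Q^2)^2}\,\ln\frac{Q^4}{m^2\mu^2}.
\end{equation}
Thus $\frac12Q^2g_0$ is the Adler function. Since $T$ is unitary, Theorem
\ref{main} gives $W\le4g_0/x+o(1/x)$ in the mean for every model. This bound is
attained when $T\to-1$, as for the order field of the Ising model. For neutral
operators the result depends on how $S(\theta)$ approaches its limit.

\medskip
\noindent{\bf Rational solutions:}
Let $t^k$ be the Hermitian generators of a compact symmetry group with Lie
algebra $\mathfrak g$, and let $M=\sum_kt^k\otimes t^k$. Suppose that for every
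multiplet $b$
\begin{equation}\label{rat}
S_{ba}(\theta)=e^{i\phi_b}\exp(-i\kappa M/\theta)+O(\theta^{-3})
\qquad(\theta\to+\infty).
\end{equation}
Let $\Op$ be the component $A$ of an irreducible multiplet with generators
$\tau^k$, and put
\[
c=\sum_{k,l}(\tau^k\tau^l)_{AA}\;e^\dagger t^kt^le .
\]
We say that $\Op$ has \emph{definite parity} if $F$ changes only by a phase
when all rapidities change sign and the order of the particles is reversed.

\begin{theorem}\label{thR}
Suppose that (\ref{rat}) holds, $\Op$ is neutral and $\Delta<1/2$. Then
$W=\kappa^2c\,g_0/(x\ln^2x)+O(x^{-1}|\ln x|^{-3})$ in the mean. If $\Op$ also
has definite parity, then for every $0<\delta<1-2\Delta$
\begin{equation}\label{NLO}
W=\kappa^2c\left(\frac{g_0(Q^2)}{x\ln^2x}+\frac{g_1(Q^2)}{x\ln^3x}\right)
+O\Big(\frac1{x|\ln x|^{3+\delta}}\Big)\quad\text{in the mean.}
\end{equation}
\end{theorem}

\begin{proof}
See Appendix \ref{apR}.
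\end{proof}

\begin{remark}
The ratio $g_1/g_0$ tends to $-\infty$ as $Q^2\to0$, so it is not constant.
Hence for $\kappa^2c\ne0$ the expansion (\ref{NLO}) is not a product
$f(x)g(Q^2)$.
\end{remark}

\noindent{\bf Trigonometric solution with backward scattering:}
Consider the sine-Gordon model with $\nu=\beta^2/(8\pi-\beta^2)>1$. In terms of
Pauli matrices on the soliton doublet, let
\[
\omega=e^{\frac{i\pi}2(1-1/\nu)},\qquad
S^\infty=\omega^{\tau^3\otimes\tau^3},\qquad
\Pi=\tau^+\otimes\tau^-+\tau^-\otimes\tau^+ ,
\]
and define
\begin{equation}\label{Q}
\Qc(X)=\omega^{-1}\sum_{j=1}^ne^{-\hat\theta_j/\nu}\,
S^\infty_1\cdots S^\infty_{j-1}\,\Pi_j\,S^\infty_{j+1}\cdots S^\infty_n .
\end{equation}
This has the form of the non-local charges of Bernard and LeClair \cite{BL}.

\begin{theorem}\label{thSG}
Let $\Op$ be a local operator of soliton number zero, for example the field
$\varphi$, with $\Delta<1-1/\nu$. Then for some $\delta>0$
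\begin{gather}
W=4\sin^2(\pi/\nu)\,x^{2/\nu-1}\big(g(Q^2)+O(x^\delta)\big)
\quad\text{in the mean,}\nonumber\\
g(Q^2)=2Q^2\int dX\,\Big(\frac{m\mu}{Q^2}\Big)^{2/\nu}
\frac{|F_e\Qc|^2}{(\mu^2+Q^2)^2}<\infty .\label{gSG}
\end{gather}
\end{theorem}

\begin{proof}
See Appendix \ref{apSG}.
\end{proof}

\noindent{\bf Trigonometric solution without backward scattering:}
Suppose that backward scattering is absent, or decays faster than $e^{-\theta}$,
and that
\begin{equation}\label{expo}
S_{ba}(\theta)=S^\infty_{ba}
\Big(1+i\gamma\,\frac{m_b}m\,e^{-\theta}+o(e^{-\theta})\Big)
\qquad(\theta\to+\infty)
\end{equation}
with constant unitary matrices $S^\infty_{ba}$ and one real number $\gamma$.

\begin{theorem}\label{thE}
If (\ref{expo}) holds, $\Op$ is neutral and $\Delta=0$, then
\begin{equation}\label{gE}
W=\frac{2\gamma^2x}{Q^2}\int d\rho(\mu^2)\,\frac{\mu^4}{(\mu^2+Q^2)^2}+o(x)
\quad\text{in the mean.}
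\end{equation}
\end{theorem}

\begin{proof}
See Appendix \ref{apE}.
\end{proof}

\section{The function $g(q^2)$}

We now specialize to the models of \cite{BFK}. Their S-matrices and
two-particle form factors are collected in that paper.

\subsection{The $O(N)$ $\sigma$-model}

Here $M=\mathbf P-\mathbf K$ and $\kappa=2\pi/(N-2)$, and there are no bound
states. The spin field and the pseudo-potential of the current are neutral and
have definite parity. Averaging over the target polarization gives
$\bar c=C_aC_{\Op}/\dim\mathfrak g$, where $C_a$ and $C_{\Op}$ are the quadratic
Casimir values. For the current,
\[
\bar c=\frac{4(N-2)}N,\qquad\kappa^2\bar c=\frac{16\pi^2}{N(N-2)} .
\]
The first term of (\ref{NLO}) is then the isospin $0$ result of \cite{BW2}.

The second term can be checked at large $N$. In the isospin $1$ and $2$ channels
the spin structure function depends on $x$ through
$\sinh\theta/(\theta^2+\pi^2)$, where $s=4m^2\cosh^2\frac\theta2$
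\cite[eq.~(3.20)]{BW1}. Expanding with $\theta=\ln(Q^2/(xm^2))+O(x)$ gives
$g_1/g_0=\ln(Q^4/m^4)$. This agrees with (\ref{g01}), because $\rho$ is
concentrated at $\mu=m$ in this limit.

\subsection{The $SU(N)$ chiral Gross-Neveu model}

For a fundamental target $\kappa=2\pi/N$, and $M=\mathbf P-1/N$ on two
fundamental particles. The intermediate states contain bound states for $N>2$,
so (H) is needed with some $z>1$. For the current,
\[
\bar c=2,\qquad\kappa^2\bar c=\frac{8\pi^2}{N^2}.
\]
The first term of (\ref{NLO}) is the law conjectured in \cite{BW1}, now for the
full sum and with the Adler function as coefficient.

\subsection{Sine-Gordon model}

Take $\Op=\varphi$, a soliton target and $\nu>1$. With
$\theta=\theta_1-\theta_2$ and the minimal form factor $F_{\min}$, the
two-particle form factor is \cite{KW,BFK}
\[
F_{s\bar s}=-F_{\bar ss}=\frac{2\pi}{\beta\cosh\frac\theta2}\,
\frac{\cosh\frac12(i\pi-\theta)}{\cosh\frac1{2\nu}(i\pi-\theta)}\,
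F_{\min}(\theta).
\]
Both terms of (\ref{Q}) lead to the same intermediate state, two fast solitons
and a slow antisoliton. They therefore add coherently. Using
$\omega^{-2}=-e^{i\pi/\nu}$,
\[
|F_e\Qc|=|F_{s\bar s}|\,\big|e^{\theta/2\nu}+e^{i\pi/\nu}e^{-\theta/2\nu}\big|
=\frac{4\pi}\beta\,\tanh\frac\theta2\;|F_{\min}(\theta)| .
\]
The $\nu$-dependent denominator has cancelled. With $dX=d\theta/4\pi$ and
$\mu=2m\cosh\frac\theta2$, the three-intermediate-particle part of (\ref{gSG})
is
\begin{equation}\label{g3}
g^{(3)}(Q^2)=\frac{8\pi Q^2}{\beta^2}\int_0^\infty d\theta\,
\Big(\frac{m\mu}{Q^2}\Big)^{2/\nu}
\frac{\tanh^2\frac\theta2\;|F_{\min}(\theta)|^2}{(\mu^2+Q^2)^2}.
\end{equation}
All other contributions are nonnegative. Hence $g\ge g^{(3)}>0$, and the
exponent $2/\nu-1$ used in \cite{BKS} is exact for the full structure function.

Equation (\ref{g3}) replaces the corresponding formula of \cite{BFK}, where the
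$O(1)$ part of the rapidity gap is dropped and the two terms are added
incoherently.

For $\nu<1$ the reflection amplitude is $O(e^{-\theta/\nu})$, and Theorem
\ref{thE} applies with $\gamma=2\cot(\pi\nu/2)$. The exponent of $x$ thus stays
at $1$ throughout the attractive regime.

\subsection{Sinh-Gordon and $Z(N)$ models}

Theorem \ref{thE} applies with $\gamma=4\sin\pi\nu$ for the sinh-Gordon model,
and with $\gamma=2\sin(2\pi/N)$ for a target of charge $1$ in the $Z(N)$ model.
In both cases (\ref{gE}) sums all particle numbers in closed form. For the
sinh-Gordon field, finiteness of $\rho$ is the canonical sum rule.

The one-particle part of $\rho$ contributes a multiple of $x/(Q^2(Q^2+m^2)^2)$
to (\ref{gE}). Apart from the overall factor $Q^2$ used there, \cite{BFK} gives
a multiple of $xQ^2/(Q^2+m^2)^2$. The exact three-particle form factor of the
sinh-Gordon field decides between the two. It is a constant times
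$\prod_{i<j}F_{\min}(\theta_{ij})/(k^2-m^2)$, where $k$ is the total momentum
\cite{FMS}. After crossing $k^2=-Q^2$, and the product tends to a nonzero
constant as $x\to0$. The two-body phase space is proportional to $1/s$. This
gives $1/(s(Q^2+m^2)^2)$, in agreement with (\ref{gE}).

\section{Conclusion}

In an integrable model, a bound on the vacuum two-point series controls the
whole structure function at small $x$. Up to the error (\ref{hell}), the result
is the mass dispersion integral (\ref{W0}), so no interchange of the limit with
the sum over intermediate states has to be assumed. For rational S-matrices the
two-point function fixes the first two logarithmic terms. For trigonometric
S-matrices the exponents of \cite{BFK} hold with the coefficients (\ref{gSG})
and (\ref{gE}). It remains open whether the average over $x$ can be removed, and
whether $z=1$ suffices in the presence of bound states.

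\appendix
\section*{Appendix}

\section{New variables}\label{apK}

Let $\bs\le s\le2\bs$ and $Q^2\le\bs$, with $\bs$ large. By (\ref{xi}),
$\xi/(1-\xi)=(Q^2+m^2\xi)/s\le2$. Hence
\begin{equation}\label{xib}
\frac{Q^2}{3s}\le\xi\le\frac23,\qquad R^+\le\frac{6\bs}m .
\end{equation}

A configuration $X$ with a marked particle $j$ of a given multiplet is the same
as a pair $(X',u)$, as in (\ref{K}). Summing over $j$ removes the ordering
condition on $\theta_j$. The change from the rapidities of $X'$ and $j$ to the
total rapidity and $u$ has unit Jacobian. Therefore
\begin{equation}\label{mark}
\int dX\sum_j(\cdots)=\int dX'\int_{-\infty}^\infty\frac{du}{4\pi}\,(\cdots).
\end{equation}
Let the marked particle have mass $m$, let $\mu$ be the mass of $X'$, and put
$t=(\mu/m)e^{-u}$. Then
\begin{equation}\label{t}
s=(1+t)\Big(m^2+\frac{\mu^2}t\Big),\qquad
e^{\theta_j}=\frac{1+t}{1-\xi},\qquad
2m\mu\sinh u=\frac{\mu^2}t-m^2t .
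\end{equation}

\begin{lemma}\label{kin}
Let $A_0(\mu)=\sqrt{2s}/(\mu^2+Q^2)$ for $\mu^2\le s/4$, and $A_0=0$ otherwise.
With $u>0$ as in Theorem \ref{main},
\[
W_P=\int dX'\,A(\mu)^2\,\big|F_e(X')(1-T(X',u))\big|^2 ,
\]
where $A=0$ for $\mu>\sqrt s-m$ and $|A-A_0|\le C/\sqrt s$.
\end{lemma}

\begin{proof}
The condition $\theta_j<\ln2$ implies $t<1$. By (\ref{t}) we then have
$\mu^2/t\ge s/2-m^2$ and $2m\mu\sinh u\ge s/4$. In particular $u>0$. Using
(\ref{K}) and (\ref{mark}) and integrating over $u$, we get the stated formula
with
\[
A=\frac1{\theta_j\sqrt{m\mu\sinh u}}\quad\text{if }\theta_j<\ln2,
\qquad A=0\quad\text{otherwise.}
\]
Put $v=(\mu^2+Q^2)/s$. Since $\mu\ge m_0$, we have $m^2/s\le Cv$.

First let $v\le v_0$, a small constant. From
$m\mu e^u\ge\frac12(s-m^2-\mu^2)$ we get $t\le Cv$, and also $\xi\le Cv$.
Equations (\ref{xi}) and (\ref{t}) now give
\[
t=\frac{\mu^2}s(1+O(v)),\quad\xi=\frac{Q^2}s(1+O(v)),\quad
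2m\mu\sinh u=s(1+O(v)).
\]
Hence $\theta_j=v(1+O(v))$ and $A=A_0(1+O(v))$. The claim follows from
$vA_0=\sqrt{2/s}$.

Now let $v>v_0$. Then $A_0\le C/\sqrt s$. Where $A\ne0$, we have $t\ge\mu^2/s$,
and (\ref{xib}) gives $\theta_j\ge t\ln2+\xi\ge v_0/3$. So $A\le C/\sqrt s$ as
well.
\end{proof}

\section{The Cauchy formula}\label{apC}

\begin{proof}[Proof of Lemma \ref{pole}]
Let $X$ have $r$ particles and squared mass in $[\bs,2\bs]$. In the frame
(\ref{xi}) the numbers $y_j=(m_j/m)e^{-\theta_j}$ satisfy
\begin{equation}\label{y}
\sum_jy_j=1-\xi<1 .
\end{equation}
This inequality makes the estimates uniform in $r$.

\emph{Step 1: bound state poles.} The function
\[
b_{j\alpha}(\zeta)=
\frac{e^{\zeta/2}-e^{(\theta_j+i\alpha)/2}}{e^{\zeta/2}+e^{(\theta_j-i\alpha)/2}}
\]
is analytic and bounded by $1$ in the strip, and it vanishes at
$\theta_j+i\alpha$. With $w=e^{-\theta_j/2}$,
\[
|b_{j\alpha}(0)|^{-2}=1+\frac{4w\cos\frac\alpha2}{1+w^2-2w\cos\frac\alpha2}
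\le1+\frac{4w}{\sin^2\frac\alpha2}\le e^{C\sqrt{y_j}} .
\]
Let $B$ be the product of all $b_{j\alpha}$, each raised to the maximal order of
the poles. If there are no bound state poles, let $B=1$. In the first case
$z>1$, and (\ref{y}) gives $\sum_j\sqrt{y_j}\le\sqrt r$, so that
$|B(0)|^{-2}\le e^{C\sqrt r}\le Cz^r$. In both cases
$h(\zeta)=e^{-\zeta^2}B(\zeta)/B(0)$ satisfies
\begin{equation}\label{h}
h(0)=1,\qquad|h(\zeta)|\le Cz^{r/2}e^{-(\mathrm{Re}\,\zeta)^2}
\quad\text{for }|\mathrm{Im}\,\zeta|\le\pi .
\end{equation}

\emph{Step 2: contour integral.} Integrate $H(\zeta)=h(\zeta)G(\zeta)/\zeta$
around the strip. By (iv) the vertical sides do not contribute, and
\begin{equation}\label{cauchy}
G(0)=\sum_j\frac{h(\theta_j)}{\theta_j}K_j
+\frac1{2\pi i}\int d\eta\,\big(H(\eta-i\pi)-H(\eta+i\pi)\big).
\end{equation}
The sum runs over the particles in $V_a$. By (i) and (ii),
$|G(\eta\pm i\pi)|\le|F(X\cup\eta)|$, where $X\cup\eta$ contains one more
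particle, of the conjugate multiplet and with rapidity $\eta$.

For $\theta_j<\ln2$, Cauchy's estimate and (\ref{h}) give
$|h(\theta_j)-1|/\theta_j\le Cz^{r/2}$. For $\theta_j\ge\ln2$ we use (\ref{h})
directly. Moreover $\sum_je^{-\theta_j^2}\le e^{1/4}\sum_je^{-\theta_j}\le
e^{1/4}$ by (\ref{y}). The Cauchy-Schwarz inequality applied to (\ref{cauchy})
therefore yields
\begin{equation}\label{rem}
|G(0)-P|^2\le Cz^r\Big(\sum_je^{-\theta_j^2}|K_j|^2
+\int d\eta\,e^{-\eta^2}|F(X\cup\eta)|^2\Big).
\end{equation}
Call $I_1$ and $I_2$ the integrals of these two terms over $X$.

\emph{Step 3: residues.} By (\ref{K}) and (\ref{mark}),
\[
I_1\le C\int_{\mu^2\le2\bs}dX'\,z^n\int_{\bs\le s\le2\bs}du\;
e^{-\theta_j^2}\,\big|F_e(X')(1-T(X',u))\big|^2 ,
\]
where $s$ and $\theta_j$ are given by (\ref{t}), and $|du|=dt/t$. For $t\ge1$ we
have $\theta_j\ge\ln t$, so the integral of $e^{-\theta_j^2}$ is at most
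$\sqrt\pi/2$. For $t<1$, (\ref{t}) forces $\bs/4\le\mu^2/t\le2\bs$, which is a
$u$-interval of length $\ln8$. Thus $I_1\le C\rho_z([0,2\bs])\le C\bs^\Delta$.

Now let $\Delta=0$ and let $\Op$ be neutral. Fix $X'$ and let $\bs\to\infty$. In
the first region $t\ge\bs/(2m^2+2\mu^2)\to\infty$, so the Gaussian integral
tends to zero. In the second region $u\to+\infty$, so $F_e(1-T)\to0$. Dominated
convergence gives $I_1\to0$.

\emph{Step 4: boundary values.} Let $Z=X\cup\eta$. Its squared mass is
$\mu_Z^2=s+m^2+m(R^+e^{-\eta}+R^-e^\eta)$. By (\ref{xib}),
\[
\bs\le\mu_Z^2\le10\,\bs\,e^{|\eta|}.
\]
The added particle carries the fraction
\[
f=\frac{e^{-\eta}}{e^{-\eta}+1-\xi}\ge\frac1{1+e^\eta}
\]
of the total minus-momentum of $Z$. Consequently
\[
e^{-\eta^2}\le C\,\frac{e^{-(\Delta+1)|\eta|}}{1+e^\eta}
\le Cf\,\Big(\frac{\bs}{\mu_Z^2}\Big)^{\Delta+1}.
\]
At fixed $X$, the variable $\eta$ is the relative rapidity up to a sign and a
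shift. So (\ref{mark}) turns $\int dX\,d\eta$ into $4\pi\int dZ\sum_j$. The
fractions $f$ are boost invariant, and their sum over the choices of the marked
particle is at most $1$. Therefore
\[
I_2\le C\int_{\bs}^\infty d\rho_z(\mu^2)\Big(\frac{\bs}{\mu^2}\Big)^{\Delta+1}
\le C\bs^\Delta ,
\]
where the last step uses (H) on dyadic intervals. If $\Delta=0$, the measure
$\rho_z$ is finite and $I_2\to0$.
\end{proof}

In the remaining appendices we use that for $\mu^2\le s/4$
\begin{equation}\label{u}
e^{-u}=\frac{m\mu}s\big(1+O(\mu^2/s)\big),\qquad
\sum_im_ie^{\pm\hat\theta_i}=\mu .
\end{equation}
We also use that $\int d\rho\,\mu^{-2k}<\infty$ for $k>\Delta$, by (H).

\section{The $O(N)$ and $SU(N)$ models}\label{apR}

In both models the eigenprojections of $S_{ba}(\theta)$ do not depend on
$\theta$. The eigenvalues are ratios of Gamma functions, whose phases are a
constant plus an asymptotic series in odd powers of $1/\theta$. The $1/\theta$
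term for the elementary particles is given in \cite[Apps.~B, C]{BFK}, and it is
additive under fusion. This gives (\ref{rat}).

For $O(N)$ all phases $\sigma$ and $e^{i\phi_b}$ are $1$. The $SU(N)$ current
creates states with $Nl$ elementary constituents, $l\in\mathbb N$. On them the
limiting phases multiply to $(e^{-i\pi(1-1/N)})^{Nl}=(-1)^{(N-1)l}$. This
cancels the statistics factor $(-1)^{(N-1)l}$ of \cite[App.~C]{BFK}, so the
current is neutral.

\begin{proof}[Proof of Theorem \ref{thR}]
Put $L=\ln(s/m^2)$ and $\bar n=\mu/m_0$. Then $n\le\bar n$ and
$|\hat\theta_i|\le\ln\bar n$. The region $\bar n>(s/m^2)^{1/8}$ contributes
$O(s^{1-(2-\Delta)/4})$ to $W_0$, which is negligible. In the remaining region
$u$ and all $u+\hat\theta_i$ exceed $L/2$, for large $s$.

Let $M_i$ act on particle $i$ and the target, and define the Hermitian matrices
\[
\M=\sum_iM_i,\qquad
\Y=\sum_i\hat\theta_iM_i+\frac{i\kappa}2\sum_{i<j}[M_i,M_j].
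\]
The second has the form of L\"uscher's non-local charge \cite{Lu}. Clearly
$\|\M\|\le C\bar n$ and $\|\Y\|\le C\bar n^2$. On the states created by $\Op$ we
have more. The total generators act on $F$ as the $\tau^k$, and
$F^AF^{B\dagger}=\delta^{AB}|F|^2$ by Schur's lemma. Hence, independently of
$n$,
\begin{equation}\label{cas}
|F_e\M|^2=c\,|F|^2 .
\end{equation}

By neutrality the constant phases cancel. The remaining factors of $T$ are
\[
1-\frac{i\kappa M_i}u+\frac{i\kappa\hat\theta_iM_i}{u^2}
-\frac{\kappa^2M_i^2}{2u^2}+O\Big(\frac{(1+\ln\bar n)^2}{L^3}\Big).
\]
Multiplying them gives
\[
1-T=\frac{i\kappa\M}u+E_2,\qquad
E_2=\frac{\frac12\kappa^2\M^2-i\kappa\Y}{u^2}+E_3 .
\]
With $\epsilon=\bar n/L$ the remainders obey
\[
\|E_2\|\le C\min(\epsilon,\epsilon^2),\qquad
\|E_3\|\le C\min(\epsilon^2,\epsilon^3).
\]
For $\epsilon\le1$ this follows by expanding the product, since there are at
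most $\bar n$ factors, each within $C/L$ of $1$. For $\epsilon>1$ it follows
from $\|1-T\|\le2$ and the bounds on $\M$ and $\Y$.

Now square. The cross term with $i\M^3$ has no real part. By (\ref{cas}), the
cross term with $E_3$ is at most $C|F|^2\|E_3\|/L$. So for $0\le\delta\le1$
\begin{equation}\label{sq}
|F_e(1-T)|^2=\frac{\kappa^2c}{u^2}|F|^2
-\frac{\kappa^2}{u^3}F_e\{\M,\Y\}F_e^\dagger
+O\big(\epsilon^{3+\delta}|F|^2\big).
\end{equation}
Insert this into (\ref{W0}). The error term contributes $O(sL^{-3-\delta})$,
because $\int d\rho\,\mu^{\delta-1}<\infty$ for $\delta<1-2\Delta$. By
(\ref{cas}) the second term is $O(\bar n^2|F|^2/L^3)$. It is therefore
absolutely integrable and contributes $O(sL^{-3})$.

Parity replaces $(\hat\theta_1,\dots,\hat\theta_n)$ by
$(-\hat\theta_n,\dots,-\hat\theta_1)$ and reverses the tensor factors. It
preserves $dX$, $\mu$, $u$ and $\M$, and it changes the sign of both sums in
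$\Y$. If $\Op$ has definite parity, the second term of (\ref{sq}) thus
integrates to zero.

In the first term, (\ref{u}) gives $u=-\ln x+\ln(Q^2/(m\mu))+O(s^{-3/4})$, so
\[
\frac1{u^2}=\frac1{\ln^2x}+\frac1{\ln^3x}\ln\frac{Q^4}{m^2\mu^2}
+O\Big(\frac{(1+\ln\bar n)^2}{\ln^4x}\Big).
\]
Extending the integrals to all $\mu$ and replacing $s$ by $Q^2/x$ produces only
power suppressed errors. This proves both expansions for $W_0$. Equation
(\ref{mean}) with $\lambda=1$ transfers them to $W$.
\end{proof}

\section{Sine-Gordon model}\label{apSG}

Fix $k$ with $1<k<\min(\nu,2)$. The large $\theta$ expansion of the soliton
amplitudes \cite[App.~D]{BFK} gives, up to a common sign which drops out for an
even number of particles,
\[
S(\theta)=S^\infty+2i\sin(\pi/\nu)\,\omega^{-1}e^{-\theta/\nu}\,\Pi
+O(e^{-k\theta/\nu}).
\]
Since $S$ is unitary, the error bound is valid for all real $\theta$.

\begin{proof}[Proof of Theorem \ref{thSG}]
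The states created by $\Op$ have total charge zero. So
$T^\infty=S_1^\infty\cdots S_n^\infty$ satisfies $F_eT^\infty=F_e$. By
H\"older's inequality, (\ref{u}) and $n\le\mu/m$,
\[
\|\Qc\|\le\sum_je^{-\hat\theta_j/\nu}\le n^{1-1/\nu}(\mu/m)^{1/\nu}\le\mu/m .
\]
Put $\epsilon=\sum_je^{-(u+\hat\theta_j)/\nu}\le C\mu^{1+1/\nu}s^{-1/\nu}$ and
write
\[
T=T^\infty+2i\sin(\pi/\nu)\,e^{-u/\nu}\Qc+E .
\]
Telescoping the product of unitary matrices once gives $\|E\|\le C\epsilon$.
Telescoping twice gives $\|E\|\le C(\epsilon^k+\epsilon^2)$. Hence
$\|E\|\le C\epsilon^{1+\delta}$ for $0\le\delta\le k-1$, and
\[
|F_e(1-T)|^2=4\sin^2(\pi/\nu)\,e^{-2u/\nu}|F_e\Qc|^2
+O\big(\epsilon^{2+\delta}|F|^2\big).
\]
The integral (\ref{gSG}) is bounded by $C\int d\rho\,\mu^{2/\nu-2}$, which is
finite because $\Delta<1-1/\nu$. As this inequality is strict, the integral
stays finite when a small positive power of $\mu$ is inserted. For small
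$\delta>0$ the error term therefore contributes $O(s^{1-(2+\delta)/\nu})$ to
$W_0$.

For the same reason, replacing $e^{-u}$ by $m\mu/s$ and removing the restriction
$\mu^2\le s/4$ cost only a small negative power of $s$ relative to
$s^{1-2/\nu}$. This proves the formula for $W_0$. In (\ref{mean}) we can take
$\lambda=1-2/\nu$. The error there is then smaller than $x^{2/\nu-1}$ by the
factor $x^{1-1/\nu-\Delta/2}$.
\end{proof}

\section{Sinh-Gordon, $Z(N)$ and attractive sine-Gordon models}\label{apE}

For the elementary particles, the values of $\gamma$ are the coefficients of
$e^{-\theta}$ in the expansions of \cite[Apps.~D--F]{BFK}. The residue
calculation given there for the soliton amplitude also holds for $\nu<1$, where
the pole that produces $e^{-\theta}$ is the nearest one. Under fusion the terms
$m_be^{-\theta}$ add like the minus-momenta of the constituents. So (\ref{expo})
extends to the bound states.

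\begin{proof}[Proof of Theorem \ref{thE}]
Let $T^\infty$ be the limit of $T$, so that $F_eT^\infty=F_e$. By (\ref{u}),
\[
\sum_j\frac{m_j}m\,e^{-u-\hat\theta_j}=\frac\mu m\,e^{-u}
=\frac{\mu^2}s\big(1+O(\mu^2/s)\big).
\]
For fixed $X$, (\ref{expo}) thus gives $s\,F_e(1-T)\to-i\gamma\mu^2F_e$.
Telescoping the product gives $\|T-T^\infty\|\le C\mu^2/s$, uniformly in $X$.
The integrand of $sW_0$ is therefore bounded by $C|F|^2$. Since $\rho$ is
finite, dominated convergence yields
\[
sW_0\to2\gamma^2\int d\rho\,\frac{\mu^4}{(\mu^2+Q^2)^2}.
\]
In particular $\int_{\bs}^{2\bs}W_0\,ds$ is bounded. The left hand side of
(\ref{hell}) tends to zero, so the Cauchy-Schwarz inequality gives
$\int_{\bs}^{2\bs}|W-W_0|\,ds\to0$. This is (\ref{gE}).
\end{proof}

\end{document}
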